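# A short proof that there is no minimal essentially hereditarily undecidable theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Visser proved that no recursively enumerable (r.e.) essentially hereditarily undecidable theory is minimal with respect to interpretability. Both of his proofs rest on Peretyat'kin's finite axiomatization theorem. We give a short elementary proof of the strongest form of his result, including effectivity and effective inseparability. The idea is to hide a graph in the edge multiplicities of a multigraph.

## 1. Introduction

A consistent theory $U$ is *essentially undecidable* if every consistent extension of $U$ in its language is undecidable. It is *essentially hereditarily undecidable* (e.h.u.) if every theory in its language that is consistent with $U$ is undecidable.

Disjoint r.e. sets are *effectively inseparable* if, from indices of disjoint r.e. supersets of them, one can compute a number outside both supersets. A consistent r.e. theory is effectively inseparable if its sets of provable and refutable sentences are.

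We prove the following two results of Visser [9, §7].

**Theorem.** *From an index of an essentially undecidable r.e. theory $U$ one can compute an index of an r.e. theory $V$ that is e.h.u., is effectively inseparable, and does not interpret $U$.*

**Corollary.** *No r.e. e.h.u. theory is minimal among such theories with respect to interpretability.*

Interpretations may be relativized, many-dimensional and piecewise. They may have parameters and need not preserve equality.

### Previous proofs

Murwanashyaka, Pakhomov and Visser [4] proved that there is no minimal essentially undecidable r.e. theory. Cheng [1] proved the analogue for effectively inseparable theories. Both papers construct extensions of Janiczak's decidable theory of an equivalence relation [3]. Such extensions have a decidable subtheory, so they are never e.h.u.

Visser overcomes this obstacle with a deep theorem of Peretyat'kin [5, Theorem 7.1.3], which continues work of Hanf [2]. It says that for every r.e. theory one can effectively find a finitely axiomatized theory with a recursively isomorphic Lindenbaum algebra. Visser gives two proofs, and they are the only earlier ones I know.

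- The first, due to Pakhomov, gives the Corollary. It combines Peretyat'kin's theorem with a construction of Shoenfield [6] and the $\Sigma^0_3$-completeness of the index set of the recursive sets.
- The second gives the Theorem. It combines Peretyat'kin's theorem with Janiczak's quantifier elimination, a diagonalization, and a specially designed inseparable pair.

### What is new

The statements are Visser's, and the contribution here is the proof. It needs no finite axiomatization theorem, no quantifier elimination and no index-set computation. The theory $V$ is given by two explicit axiom schemes. For each candidate interpretation we write down a model of $V$ in which it fails.

Beyond basic first-order logic, we use only the existence of an effectively inseparable pair of r.e. sets and the following classical fact. Its short proof is recalled in the appendix.

**Trakhtenbrot's theorem** [7]. *In the language of one binary relation, no decidable set contains all sentences with a finite model and no unsatisfiable sentence.*

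Several ideas are borrowed. Diagonalizing against translations along a sparse computable sequence comes from [4], and placing an effectively inseparable pair on that sequence comes from [1]. Coding information by the sizes of finite sets goes back to [3, 6]. Lemma 1 is a variant of Vaught's argument in [8]. The step that makes Peretyat'kin's theorem unnecessary is Lemma 2, used together with scheme (V1).

### Conventions

Signatures are finite. We take them to be relational, replacing functions and constants by their graphs. An index of a theory specifies its signature and an enumeration of its axioms.

The translations $\tau$ from one signature to another can be effectively listed, and the translated sentence $\varphi^\tau$ is computable from $\varphi$ and $\tau$. If $\tau$ has parameters, $\varphi^\tau$ says that the translation holds for all parameters in the parameter domain.

Let $U^\tau$ be the r.e. set consisting of the sentences $\varphi^\tau$ with $U\vdash\varphi$, together with the finitely many conditions that the domains of $\tau$ are nonempty and its equality is a congruence. Thus $V$ interprets $U$ exactly when $V\vdash U^\tau$ for some $\tau$.

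If $M\models U^\tau$, then $\{\varphi : M\models\varphi^\tau\}$ is a consistent, deductively closed extension of $U$. It is decidable if $\mathrm{Th}(M)$ is. Hence:

$$\text{If $U$ is essentially undecidable and $\mathrm{Th}(M)$ is decidable, then } M\not\models U^\tau. \tag{1}$$

## 2. Two lemmas

### Rich digraphs

A *digraph* is a set with a binary relation, whose pairs are called *arcs*. Loops are allowed. The *neighbourhood* of a vertex $a$ is the digraph induced on $\{b : (a,b)\text{ is an arc}\}$.

A digraph is *$n$-rich* if every nonempty digraph with at most $n$ vertices is isomorphic to one of its neighbourhoods. It is *rich* if it is $n$-rich for all $n$. Being $n$-rich is expressed by a first-order sentence computable from $n$, and is unaffected by adding isolated vertices. Every digraph is $0$-rich, and $(n+1)$-richness implies $n$-richness.

The *cone* over a digraph $G$ is $G$ together with one new vertex that has an arc to each vertex of $G$. Let $C_n$ be the disjoint union of the cones over the nonempty digraphs with at most $n$ vertices, one for each isomorphism type. Define $C_\infty$ in the same way from all nonempty finite digraphs.

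Then $C_\infty$ is rich. The digraph $C_n$ is finite and $n$-rich. It is not $(n+1)$-rich, since its neighbourhoods have at most $n$ vertices.

**Lemma 1.** *Suppose a formula $\varepsilon(x,y)$ defines a rich digraph on the universe of a structure $M$. Then every theory $W$ in the language of $M$ that is true in $M$ is undecidable.*

*Proof.* For a sentence $\varphi$ about digraphs, let $\varphi^*$ say that the digraph defined by $\varepsilon$ has a nonempty neighbourhood satisfying $\varphi$. If $\varphi$ has a finite model, then $M\models\varphi^*$, so $W\nvdash\neg\varphi^*$. If $\varphi$ is unsatisfiable, then so is $\varphi^*$, so $W\vdash\neg\varphi^*$. By Trakhtenbrot's theorem, $\{\varphi : W\nvdash\neg\varphi^*\}$ is undecidable. Hence so is $W$. ∎

### Hiding digraphs in multiplicities

Let $L$ have a unary symbol $P$ and a ternary symbol $T$. In an $L$-structure, call $c$ a *token* of the pair $(a,b)$ if $T(a,b,c)$ holds. One may think of the tokens as parallel edges from $a$ to $b$.

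For $k\ge1$, *level $k$* of an $L$-structure is the digraph on its universe whose arcs are the pairs with exactly $k$ tokens. It is defined by the formula $\exists^{=k}z\,T(x,y,z)$.

A *weighted digraph* $G$ is a finite or countable digraph with a positive integer weight on each arc. We turn it into a countable $L$-structure $[G]$ as follows.

- The set $P$ consists of the vertices of $G$ and $\aleph_0$ further points.
- Each pair $(a,b)\in P\times P$ gets its own set of tokens outside $P$. It gets $k$ tokens if it is an arc of $G$ of weight $k$, and $\aleph_0$ tokens if it is not an arc of $G$.
- There are no other elements and no other instances of $T$.

The arcs of level $k$ of $[G]$ are exactly the arcs of $G$ of weight $k$.

The next lemma says that arcs of sufficiently large weight cannot help a given translation, however complicated the digraph they form. We write $\sqcup$ for disjoint union.

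**Lemma 2.** *Let $U$ be an essentially undecidable r.e. theory, $\tau$ a translation of its language into $L$, and $F$ a finite weighted digraph. From an index of $U$, $\tau$ and $F$ one can compute $q\geq 1$ such that*
$$[F\sqcup H]\not\models U^\tau$$
*for every weighted digraph $H$ all of whose weights are at least $q$.*

*Proof.* Fix $r\ge1$ larger than all weights of $F$. For $q\ge r$, let $\delta_q$ be the sentence saying:

(a) $T(x,y,z)$ implies $P(x)\wedge P(y)\wedge\neg P(z)$, and every element outside $P$ is a token of exactly one pair.

(b) $P$ has at least $q$ elements.

(c) There are distinct $x_a\in P$, one for each vertex $a$ of $F$, such that $(x_a,x_b)$ has exactly $k$ tokens whenever $(a,b)$ is an arc of $F$ of weight $k$, and every other pair in $P\times P$ has at least $q$ tokens.

Then $\delta_{q+1}$ implies $\delta_q$, and $[F]$ satisfies $D=\{\delta_q:q\ge r\}$.

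Every countable model of $D$ is isomorphic to $[F]$. Indeed, its set $P$ is infinite by (b). For every $q$, the pairs that represent arcs in (c) are exactly the pairs with fewer than $r$ tokens. So these pairs do not depend on $q$, and all other pairs in $P\times P$ have $\aleph_0$ tokens. Take witnesses $x_a$ for $\delta_r$, extend $a\mapsto x_a$ to a bijection between the two sets $P$, and match the tokens pair by pair. By (a), this is an isomorphism.

By the Löwenheim–Skolem theorem, $D$ therefore axiomatizes $\mathrm{Th}([F])$. This theory is complete and r.e., hence decidable. By (1) and the completeness of $D$, the set $D\cup U^\tau$ is inconsistent. By compactness, $U^\tau\vdash\neg\delta_q$ for some $q\ge r$, and we find such a $q$ by searching through proofs.

If all weights of $H$ are at least $q$, then $[F\sqcup H]\models\delta_q$. Hence $[F\sqcup H]\not\models U^\tau$. ∎

## 3. Proof of the Theorem

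Fix an effectively inseparable pair $A,B$ of r.e. sets. Let $\tau_0,\tau_1,\dots$ effectively list the translations from the language of $U$ into $L$.

### The construction

We compute even numbers $0<k_0<k_1<\cdots$. Write $G^{(k)}$ for the digraph $G$ with weight $k$ on every arc. For $X\subseteq\mathbb N$, let $\Lambda(X)$ have one vertex for each $j\in X$, carrying a loop of weight $k_j+1$, and no other arcs.

Given $k_0,\dots,k_{n-1}$, apply Lemma 2 to $\tau_n$ and to each of the $2^n$ finite weighted digraphs
$$C_n^{(1)}\sqcup\Lambda(X),\qquad X\subseteq\{0,\dots,n-1\}.$$
Let $k_n$ be the least even number greater than all the resulting numbers $q$ and all earlier $k_j$. The numbers $1,\ k_0,\ k_0+1,\ k_1,\ k_1+1,\dots$ are then distinct.

Let $\alpha_n$ be the sentence "level $k_n+1$ has an arc". The $L$-theory $V$ has the following axioms.

> **(V1)** For all $n,m\ge0$: if level $1$ is $n$-rich but not $(n+1)$-rich, then level $k_n$ is $m$-rich.
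>
> **(V2)** $\alpha_n$ for $n\in A$, and $\neg\alpha_n$ for $n\in B$.

Every step is uniform in the index of $U$. So $V$ is r.e., with an index computable from that of $U$.

### $V$ is consistent and does not interpret $U$

For each $n$, put
$$M_n=\bigl[\,C_n^{(1)}\sqcup C_\infty^{(k_n)}\sqcup\Lambda(A)\,\bigr].$$
Up to isolated vertices, level $1$ of $M_n$ is $C_n$ and level $k_n$ is $C_\infty$. So the hypothesis of (V1) holds only for this $n$, and for this $n$ the conclusion holds for all $m$. Also, $M_n\models\alpha_j$ exactly when $j\in A$, which gives (V2). Thus $M_n\models V$.

Now write $M_n=[F\sqcup H]$, where
$$F=C_n^{(1)}\sqcup\Lambda(\{j\in A:j<n\}),\qquad H=C_\infty^{(k_n)}\sqcup\Lambda(\{j\in A:j\ge n\}).$$
The digraph $F$ is one of those considered when $k_n$ was chosen, and all weights of $H$ are at least $k_n$. By Lemma 2, $M_n\not\models U^{\tau_n}$. So no $\tau_n$ interprets $U$ in $V$.

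### $V$ is e.h.u.

Let $W$ be an $L$-theory consistent with $V$, and let $M\models V\cup W$. If level $1$ of $M$ is not rich, there is a largest $n$ for which it is $n$-rich, and then level $k_n$ is rich by (V1). In either case some level of $M$ is rich. By Lemma 1, $W$ is undecidable.

### $V$ is effectively inseparable

Let $X$ and $Y$ be disjoint r.e. sets containing, respectively, the sentences provable and refutable in $V$. By (V2), the sets $\{n:\alpha_n\in X\}$ and $\{n:\alpha_n\in Y\}$ are disjoint r.e. supersets of $A$ and $B$. Their indices are computable from those of $X$ and $Y$. So we can compute an $n$ outside both, and then $\alpha_n\notin X\cup Y$. ∎

## 4. Proof of the Corollary

This is the standard infimum argument of [4, 9]. Let $U$ be r.e. and e.h.u. Then $U$ is essentially undecidable, so the Theorem provides $V$. Make the two signatures disjoint, add a nullary predicate $p$, and put
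$$Z=\{p\to\varphi:\varphi\in U\}\cup\{\neg p\to\psi:\psi\in V\}.$$

The theory $U$ interprets $Z$: read $p$ as true and the symbols of $V$ as empty relations. In particular, $Z$ is consistent. Similarly $V$ interprets $Z$. Hence $Z$ does not interpret $U$, since otherwise $V$ would.

Finally, $Z$ is e.h.u. Let $W$ be a theory in its language, and let $M\models Z\cup W$. Then $M$ satisfies one of $U$ and $V$. The consequences of $W$ in the language of that theory are consistent with it, so they form an undecidable set. Hence $W$ is undecidable.

Thus $Z$ is an r.e. e.h.u. theory strictly below $U$. ∎

## Appendix: Trakhtenbrot's theorem

We recall a standard proof. The sets $A,B$ of §3 are not separated by any decidable set. Take a register machine that, started with registers $(n,0,\dots,0)$, halts in state *yes* if $n\in A$ and in state *no* if $n\in B$. Each instruction either increments a register, or tests a register for zero and decrements it if it is nonzero.

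Use a constant $0$, a binary relation $S$, and for each state $s$ a relation $R_s$ with one place per register. Let $\varphi_n$ say:

1. $S$ is the graph of an injective partial function whose range omits $0$.
2. $S^n(0)$ exists, and $R_{\mathrm{start}}(S^n(0),0,\dots,0)$ holds.
3. For each non-halting state $s$ and each tuple in $R_s$, the instruction of $s$ can be carried out with $0$ and $S$ as zero and successor. The resulting tuple lies in $R_t$, where $t$ is the resulting state.
4. $R_{\mathrm{no}}$ is empty.

If $n\in A$, then $\varphi_n$ has a finite model. Take a long enough initial segment of $\mathbb N$, and let the $R_s$ record the configurations of the run. If $n\in B$, then by induction any model of 1–3 contains every configuration of the run, which contradicts 4. So $\varphi_n$ is unsatisfiable.

To pass to one binary relation, write that relation as $\in$. Let $\psi_n$ say that there are $d$, $o\in d$, and an element $c_R$ for each relation symbol $R$, such that $\varphi_n$ holds under the following reading: quantifiers range over the members of $d$, the constant $0$ is $o$, and $R(\bar x)$ means $\langle\bar x\rangle\in c_R$, written out with Kuratowski pairs.

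Any model of $\psi_n$ yields a model of $\varphi_n$. If $\varphi_n$ has a finite model, then $\psi_n$ holds in a sufficiently high finite stage of the cumulative hierarchy. So $\psi_n$ has a finite model for $n\in A$ and is unsatisfiable for $n\in B$. A decidable set containing all finitely satisfiable sentences and no unsatisfiable one would therefore give a decidable set separating $A$ from $B$. ∎

## References

1. Y. Cheng, There are no minimal effectively inseparable theories, *Notre Dame Journal of Formal Logic* 64 (2023), 425–439. arXiv:2211.06190.
2. W. Hanf, Model-theoretic methods in the study of elementary logic, in *The Theory of Models*, North-Holland, 1965, 132–145.
3. A. Janiczak, Undecidability of some simple formalized theories, *Fundamenta Mathematicae* 40 (1953), 131–139.
4. J. Murwanashyaka, F. Pakhomov and A. Visser, There are no minimal essentially undecidable theories, *Journal of Logic and Computation* 34 (2024), 1159–1171. arXiv:2207.08174.
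5. M. G. Peretyat'kin, *Finitely Axiomatizable Theories*, Consultants Bureau, New York, 1997.
6. J. R. Shoenfield, Degrees of formal systems, *Journal of Symbolic Logic* 23 (1958), 389–392.
7. B. A. Trakhtenbrot, On recursive separability (in Russian), *Doklady Akademii Nauk SSSR* 88 (1953), 953–956.
8. R. L. Vaught, On a theorem of Cobham concerning undecidable theories, in *Logic, Methodology and Philosophy of Science*, Stanford University Press, 1962, 14–25.
9. A. Visser, Essential hereditary undecidability, arXiv:2212.03565.
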